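\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\tr}{\mathrm t}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Backward Navier-Stokes Equations by a Change of Drift]
{The Stochastic Representation of Backward Navier-Stokes Equations by a Change of Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: }Backward Navier-Stokes Equation, Stochastic Lagrangian Path,
Change of Drift, Local Existence}

\begin{abstract}
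X. Zhang showed that the backward incompressible Navier-Stokes equations are equivalent to a
system for stochastic Lagrangian paths, and solved this system in $W^{k+2,p}(\mR^d)$, $p>d$, on
a time interval independent of the viscosity. We derive both theorems from one identity: up to
a gradient, changing the drift of the paths amounts to changing the external force. Three
choices of drifts give the two directions of the equivalence and the contraction estimate.
The Sobolev bound comes from a linear transport estimate for the vorticity. The proof uses
neither It\^o's formula nor estimates for the higher derivatives of the flow.
\end{abstract}

\maketitle

\section{Introduction}

After reversing time and the sign of the velocity, the equations of an incompressible fluid
in $\mR^d$, $d\geq2$, read
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\p_tu+(u\cdot\nabla)u+\nu\Delta u+\nabla\pi=f,\quad t\leq0,\\
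&\nabla\cdot u=0,\quad u(0)=u_0.
\end{aligned}
\right.
\end{equation}
Here $\pi$ is the pressure, $f$ the force and $\nu\geq0$ the viscosity. The Euler equations
are the case $\nu=0$.

Constantin and Iyer \cite{CI} found that a viscous velocity field is the average of Weber's
inviscid formula over noisy particle paths. Zhang \cite{Zh} gave a backward version, in which
no inverse flow occurs. For $f=0$ it is the system
\begin{equation}\label{SN}
\left\{
\begin{aligned}
&X_{t,s}(x)=x+\int_t^su_r(X_{t,r}(x))\dif r+\sqrt{2\nu}\,(W_s-W_t),\quad t\leq s\leq0,\\
&u_t=\bP\,\mE\big[(\nabla^\tr X_{t,0})(u_0\circ X_{t,0})\big],
\end{aligned}
\right.
\end{equation}
where $W$ is a Brownian motion, $\bP$ is the Leray-Hodge projection and $\nabla^\tr X$ is the
transposed Jacobi matrix. The two central theorems of \cite{Zh} say that this system, with a
force term added, is equivalent to \eqref{NS}, and that \eqref{SN} has a unique solution in
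$W^{k+2,p}$ for a time $(c_0\|\nabla u_0\|_{k+1,p})^{-1}$, with $c_0$ independent of $\nu$.

Our aim is a simpler proof of both theorems. Let $\Lambda(v,f)$ be the averaged Weber field,
before projection, for paths with drift $v$ and for the force $f$. We show that, modulo
gradients,
\begin{equation}\label{Key}
w=\Lambda(v,f)\quad\Longrightarrow\quad
w\equiv\Lambda\big(\tilde v,\ f-(\curl w)(v-\tilde v)\big).
\end{equation}
This follows from the ordinary chain rule, because the noise cancels when two flows are driven
by the same path. Now $\Lambda(0,\cdot)$ is Duhamel's formula for the heat equation. Hence
the choice $(v,\tilde v)=(u,0)$ turns the stochastic system into \eqref{NS}, and the choice
$(0,u)$ turns \eqref{NS} into the stochastic system. For general $v$ and $\tilde v$, the same
identity shows that $v\mapsto\bP\Lambda(v,0)$ is a contraction in $L^p$ for short times.

Let us compare this with earlier proofs. The two proofs of the representation in \cite{CI} use
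the generalized It\^o formula. Zhang derives a backward Kolmogorov system. For the converse he
uses a further Feynman-Kac formula and uniqueness for a linear system with variable
coefficients. Fang and Luo \cite{FL} give a short proof for $C^{2,\alpha}$ velocities from
Kunita's formula for pull-backs under stochastic flows, and their converse also rests on such
a uniqueness theorem. For the related stochastic circulation theorem see \cite{Ey,Re}, and for
mild solutions see \cite{Ol}. In the proof below, probability enters only through the
independence and the Gaussian law of the increments of $W$, and one bounded continuous
derivative of $u$ suffices.

Local existence has so far required a separate set of estimates. It was proved by Iyer
\cite{Iy} in H\"older spaces, by Zhang \cite{Zh} in Sobolev spaces, and in \cite{SMS} in
weighted Sobolev spaces. Zhang's proof has four lemmas, concerning the Weber operator,
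compositions, higher derivatives of the flow, and the dependence of the flow on its drift.
For the Euler equations in $H^s$, Pooley and Robinson \cite{PR} avoid compositions. They use
bounds and difference estimates for two transported fields, together with bounds on the Weber
operator. Here \eqref{Key} replaces all the difference estimates, and a single transport bound
for the vorticity replaces the others.

Several ingredients are borrowed. Treating additive noise one path at a time is the starting
point of the first proof in \cite{CI}. The interpolation between two evolutions that gives
\eqref{Key} is the classical device behind the formulas of Duhamel and Alekseev-Gr\"obner; see
\cite{DS,HHJM} for stochastic versions. As in \cite{Iy,Zh}, we iterate in a weak norm on a set
bounded in a strong norm. The vorticity formula is Cauchy's, in the averaged form of
\cite{CI}, and it is used to bound $\nabla u$ in $L^p$ in \cite[Section 3]{Zh2}. The transport
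estimate is the usual energy argument; vorticity estimates are also used for a Lagrangian
existence proof in \cite[Section 4]{MP}. Continuity in time is deduced from weak continuity
and control of the norm, as in \cite{PR}. Our contribution is to reduce both implications and
the contraction to \eqref{Key}.

Section 2 contains the proof of \eqref{Key} and of the representation theorem. Section 3
contains the existence theorem, including uniqueness and continuity in the top norm. We do not
revisit the applications to global existence and large deviations given in \cite{Zh}.

\section{Stochastic Representation by a Change of Drift}

Fix $T\in(0,\infty)$ and $I:=[-T,0]$. Let $\cC^0$ be the space of bounded continuous vector
fields on $I\times\mR^d$, and $\cC^1$ the space of those whose spatial gradient is also
bounded and continuous. For a vector field $a$ put $(\nabla a)_{ij}:=\p_ja^i$ and
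$$
\curl a:=\nabla a-\nabla^\tr a,
$$
in the sense of distributions. We write $a\equiv a'$ if $\curl(a-a')=0$. This relation is
preserved by distributional limits and by averaging. For continuous fields it means that
$a-a'=\nabla q$, where $q(x)=\int_0^1(a-a')(\theta x)\cdot x\dif\theta$.

The pull-backs of a vector field $a$ and of a matrix field $M$ by a $C^1$ map $X$ are
$$
X^*a:=(\nabla^\tr X)(a\circ X),\qquad X^*M:=(\nabla^\tr X)(M\circ X)\nabla X.
$$
For $X,Y,q,a$ of class $C^1$ the chain rule gives
\begin{equation}\label{Pull}
(Y\circ X)^*=X^*Y^*,\qquad X^*\nabla q=\nabla(q\circ X),\qquad \curl X^*a=X^*\curl a.
\end{equation}
In the last identity the second derivatives of $X$ cancel when $X$ is smooth, and the general
case follows by mollifying $X$. The corresponding Lie derivatives along a vector field $v$ are
\begin{align}
\cL_va&:=(v\cdot\nabla)a+(\nabla^\tr v)a=(\curl a)v+\nabla(v\cdot a),\label{Cartan}\\
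\cL_vM&:=(v\cdot\nabla)M+(\nabla^\tr v)M+M\nabla v.\nonumber
\end{align}

Given $v\in\cC^1$ and a continuous path $b:I\to\mR^d$, let $X=X^v$ solve
$$
X_{t,s}(x)=x+\int_t^sv_r(X_{t,r}(x))\dif r+b_s-b_t,\qquad t,s\in I,
$$
with $t$ and $s$ in either order. For $Z_s:=X_{t,s}(x)-b_s$ this is the ordinary differential
equation $\dot Z_s=v_s(Z_s+b_s)$, so the following facts are classical
(see \cite[Chapter V]{Ha}). The maps $X$ and $\nabla X$ are continuous in $(t,s,x,b)$, and
\begin{equation}\label{Flow}
X_{s,r}\circ X_{t,s}=X_{t,r},\qquad \|\nabla X_{t,s}\|_\infty\leq e^{T\|\nabla v\|_\infty}
\end{equation}
in the operator norm. If $\nabla\cdot v=0$, then $X_{t,s}$ preserves Lebesgue measure. If $v$
and $b$ are extended constantly in time and mollified in all variables, the resulting flows and
their gradients converge locally uniformly to $X$ and $\nabla X$.

When $v$ and $b$ are smooth, $X$ is the flow of $v+\dot b$, and
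$\p_s\nabla X_{t,s}=(\nabla v_s\circ X_{t,s})\nabla X_{t,s}$. Thus, for every smooth time
dependent vector or matrix field $A$,
\begin{equation}\label{Chain}
\p_s(X_{t,s}^*A_s)=X_{t,s}^*\big(\p_sA_s+\cL_{v_s+\dot b_s}A_s\big).
\end{equation}

Under an expectation we always take $b=\sqrt{2\nu}\,W$. In \cite{Zh} the increment $W_s-W_t$
is written as $\int_t^s\sigma_r\dif B_r$, where $B=(B^j)$ is a sequence of independent
Brownian motions and $\sigma$ is deterministic with $\sum_j\sigma_j\sigma_j^\tr$ equal to the
unit matrix. These are the increments of a standard Brownian motion, so that case is included.

Fix $u_0\in C^1_b(\mR^d;\mR^d)$. For $v\in\cC^1$ and $f\in\cC^0$ define, with $X=X^v$,
\begin{equation}\label{Lambda}
\lambda_t:=X_{t,0}^*u_0-\int_t^0X_{t,r}^*f_r\dif r,\qquad \Lambda_t(v,f):=\mE\lambda_t.
\end{equation}
If $f\in\cC^1$, then \eqref{Pull} gives Cauchy's formula
\begin{equation}\label{Cauchy}
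\curl\lambda_t=X_{t,0}^*\curl u_0-\int_t^0X_{t,r}^*\curl f_r\dif r.
\end{equation}
This field is continuous and, by \eqref{Flow}, bounded uniformly in $b$. Hence
$\curl\Lambda(v,f)=\mE\curl\lambda$ is bounded and continuous.

Everything else rests on the next identity.

\begin{theorem}\label{Drift}
Let $v,\tilde v\in\cC^1$, $f\in\cC^0$ and $w:=\Lambda(v,f)$. Assume either that
{\rm(i)} $f\in\cC^1$, or that {\rm(ii)} $v=0$ and $\curl w$ is bounded and continuous. Then
\begin{equation}\label{CD}
w_t\equiv\Lambda_t\big(\tilde v,\ f-(\curl w)(v-\tilde v)\big),\qquad t\in I.
\end{equation}
\end{theorem}

\begin{proof}
(i) Fix a path $b$, and let $X=X^v$ and $\tilde X=X^{\tilde v}$ both be driven by it. Suppose
first that $v,\tilde v,f,u_0,b$ are smooth. By \eqref{Pull} and \eqref{Flow},
$$
X_{t,s}^*\lambda_s=X_{t,0}^*u_0-\int_s^0X_{t,r}^*f_r\dif r.
$$
Differentiating at $s=t$ with \eqref{Chain}, we get $\p_t\lambda+\cL_{v+\dot b}\lambda=f$.
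Now apply \eqref{Chain} to the other flow. The terms containing $\dot b$ cancel:
$$
\p_s(\tilde X_{t,s}^*\lambda_s)=\tilde X_{t,s}^*\big(f_s-\cL_{v_s-\tilde v_s}\lambda_s\big).
$$
We integrate over $[t,0]$ and discard the gradient in \eqref{Cartan}, whose pull-back is again
a gradient:
\begin{equation}\label{Path}
\lambda_t\equiv\tilde X_{t,0}^*u_0
-\int_t^0\tilde X_{t,s}^*\big[f_s-(\curl\lambda_s)(v_s-\tilde v_s)\big]\dif s.
\end{equation}
By \eqref{Cauchy}, the two sides involve no derivative of $b$, and at most first order spatial
derivatives of the data and the flows. They therefore converge locally uniformly when
$v,\tilde v,f,u_0,b$ are approximated by mollification. So \eqref{Path} holds under the stated
hypotheses, for every continuous $b$.

Take $b=\sqrt{2\nu}\,W$. The map $\tilde X_{t,s}$ is a function of the increments of $W$ on
$[t,s]$, and the field $\curl\lambda_s$ is a function of those on $[s,0]$. They are thus
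independent, and in the expectation of \eqref{Path} we may replace $\curl\lambda_s$ by its
mean $\curl w_s$. This is \eqref{CD}.

(ii) Let $\rho_\eps$ be a spatial mollifier, and apply (i) to $\rho_\eps*u_0$ and
$\rho_\eps*f$. Since $X^0_{t,s}$ is a translation, $w$ is then replaced by $\rho_\eps*w$.
The mollifications of $u_0$, $f$, $w$ and $\curl w$ converge boundedly and pointwise, so
\eqref{CD} follows by dominated convergence.
\end{proof}

The representation theorem concerns bounded fields, which need not decay. For these,
$u=\bP w$ means that $\nabla\cdot u=0$ and $u\equiv w$, exactly as in the proof in \cite{Zh}.
For $u,w\in L^p$, $1<p<\infty$, this is the usual projection.

\begin{theorem}\label{Rep}
Let $\nu\geq0$ and $f\in\cC^1$. Let $u\in\cC^1$ be divergence free with final value $u_0$, and
let $X=X^u$. Then $u$ solves \eqref{NS} in the sense of distributions, for some pressure
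$\pi$, if and only if
\begin{equation}\label{RepF}
u_t=\bP\,\mE\Big[(\nabla^\tr X_{t,0})(u_0\circ X_{t,0})
-\int_t^0(\nabla^\tr X_{t,r})(f_r\circ X_{t,r})\dif r\Big],\qquad t\in I.
\end{equation}
\end{theorem}

\begin{proof}
Put $g:=f-(\curl u)u\in\cC^0$. Since $X^0_{t,s}(x)=x+\sqrt{2\nu}\,(W_s-W_t)$, the field
$$
h_t:=\Lambda_t(0,g)=e^{\nu|t|\Delta}u_0-\int_t^0e^{\nu(s-t)\Delta}g_s\dif s
$$
is bounded and continuous, and solves $\p_th+\nu\Delta h=g$ with $h_0=u_0$. As
$(\curl u)u=(u\cdot\nabla)u-\frac12\nabla|u|^2$, equation \eqref{NS} says that
$$
(\p_t+\nu\Delta)(h-u)=\nabla\big(\pi+\tfrac12|u|^2\big).
$$
If $h-u=\nabla q$, this holds with $\pi=\p_tq+\nu\Delta q-\frac12|u|^2$. If it holds for some
$\pi$, then $\curl(\rho_\eps*(h-u))$ is a bounded solution of $\p_t\xi+\nu\Delta\xi=0$ with
$\xi_0=0$, and so vanishes for every $\eps$. Thus \eqref{NS} is equivalent to
$u\equiv\Lambda(0,g)$, while \eqref{RepF} means $u\equiv\Lambda(u,f)$.

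If $u\equiv\Lambda(u,f)$, then Theorem \ref{Drift}(i) with $(v,\tilde v)=(u,0)$ gives
$$
u\equiv\Lambda\big(0,f-(\curl u)u\big)=\Lambda(0,g).
$$
If $u\equiv\Lambda(0,g)$, then $\curl\Lambda(0,g)=\curl u$ is bounded and continuous, and
Theorem \ref{Drift}(ii) with $(v,\tilde v)=(0,u)$ gives
\[
u\equiv\Lambda\big(u,g+(\curl u)u\big)=\Lambda(u,f).\qedhere
\]
\end{proof}

\begin{remark}
In \cite{Zh} the data $u_0$ and $f_t$ belong to $C^2_b$, and $u$ is assumed regular enough for
classical calculations. That statement is contained in Theorem \ref{Rep}: if $u$ is of class
$C^{1,2}$, then $\nabla\pi$ is continuous and \eqref{NS} holds pointwise. Since $T$ is
arbitrary, solutions on $(-\infty,0]$ are covered too.
\end{remark}

\section{A Short Proof of Local Existence in Sobolev Spaces}

Fix an integer $k\geq0$ and $p\in(d,\infty)$, and put $m:=k+1$. Constants $c,c_0,c_1$ depend
only on $k,p,d$. We give $W^{j,p}=W^{j,p}(\mR^d)$ the norm defined by
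$\|A\|_{j,p}^p:=\sum\|\p^\alpha A^i\|_p^p$, where the sum is over $|\alpha|\leq j$ and over all
components $A^i$ of $A$. This norm is uniformly convex, and it is lower semicontinuous under
convergence in distributions.

We use two standard tools. The first is the pair of Sobolev and Gagliardo-Nirenberg
inequalities
\begin{equation}\label{Sob}
\|a\|_\infty\leq c\|a\|_{1,p},\qquad
\|a\|_\infty+\|\nabla a\|_\infty\leq c\|a\|_p^{1-\theta}\|a\|_{2,p}^\theta,
\end{equation}
where $\theta=\frac12(1+\frac dp)<1$. The second is the Helmholtz decomposition: $\bP$ is a
bounded, translation invariant projection of $L^p$ onto its divergence free fields, and its
kernel consists of the gradients in $L^p$ (see \cite[Chapters II and III]{Ga}). If $w$ and
$\curl w$ belong to $L^p$, then $\p_i\bP w=\bP[(\curl w)e_i]$. Indeed, after mollification this
follows from $\p_iw=(\curl w)e_i+\nabla w^i$. Consequently,
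\begin{equation}\label{BS}
\|\nabla\bP w\|_{m,p}\leq c\|\curl w\|_{m,p},\qquad w\in L^p.
\end{equation}

For $U>0$ let
$$
\cK_U:=\Big\{v\in C(I;L^p):\ \nabla\cdot v=0,\ \ \sup_{t\in I}\|\nabla v_t\|_{m,p}\leq U\Big\}.
$$
This set contains $0$, it is closed in $C(I;L^p)$ by lower semicontinuity, and it is contained
in $\cC^1$ by \eqref{Sob}. Only one lemma is needed, and it is deterministic.

\begin{lemma}\label{Tr}
Let $v\in\cK_U$, let $b$ be any continuous path and let $X=X^v$. For every matrix field
$M\in W^{m,p}$ and all $t,r\in I$,
\begin{equation}\label{TrE}
\|X_{t,r}^*M\|_{m,p}\leq e^{cU|t-r|}\|M\|_{m,p}.
\end{equation}
Moreover, $t\mapsto X_{t,r}^*M$ is continuous in $W^{m,p}$.
\end{lemma}

\begin{proof}
Put $M_t:=X_{t,r}^*M$, so that $M_t=X_{t,s}^*M_s$ for all $s\in I$. Suppose first that $v$ and
$b$ are smooth and $M\in C_c^\infty$. Then $M_t(x)$ is smooth with compact support in
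$I\times\mR^d$, and $\p_tM_t+\cL_{v_t+\dot b_t}M_t=0$ by \eqref{Chain}. Since $\dot b$ does not
depend on $x$, Leibniz' rule gives, for $|\alpha|\leq m$,
$$
\big(\p_t+(v_t+\dot b_t)\cdot\nabla\big)\p^\alpha M_t=F_\alpha,
$$
where each entry of $F_\alpha$ is a linear combination of products of an entry of
$\p^\beta\nabla v_t$ and an entry of $\p^\gamma M_t$, with $|\beta|+|\gamma|=|\alpha|$. As
$m\geq1$, one of $|\beta|,|\gamma|$ is less than $m$. We bound that factor in $L^\infty$ by
\eqref{Sob} and the other in $L^p$, and obtain $\|F_\alpha\|_p\leq cU\|M_t\|_{m,p}$.
Multiply the equation for each entry $z$ of $\p^\alpha M_t$ by $p|z|^{p-2}z$, integrate and sum.
The transport term drops out because $v+\dot b$ is divergence free, and so
$$
\Big|\frac{\mathrm d}{\mathrm dt}\|M_t\|_{m,p}^p\Big|\leq cU\|M_t\|_{m,p}^p.
$$
Gronwall's inequality gives \eqref{TrE}. In general, mollify $v$ and $b$, which keeps $v$ in
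$\cK_U$, and approximate $M$ by $C_c^\infty$ fields in $W^{m,p}$, hence also uniformly. The
pull-backs converge locally uniformly, and \eqref{TrE} follows by lower semicontinuity.

As $t\to s$, we have $M_t\to M_s$ locally uniformly, and hence weakly in $W^{m,p}$ by
\eqref{TrE}. Applying \eqref{TrE} to $M_t=X_{t,s}^*M_s$ also gives
$\limsup_{t\to s}\|M_t\|_{m,p}\leq\|M_s\|_{m,p}$. In a uniformly convex space these two facts
imply convergence in norm \cite[Proposition 3.32]{Br}.
\end{proof}

Zhang's existence theorem now follows from the contraction principle.

\begin{theorem}\label{Main}
There is a constant $c_0=c_0(k,p,d)>0$ with the following property. Let $\nu\geq0$, let
$u_0\in W^{k+2,p}(\mR^d;\mR^d)$ be divergence free, and put
$T:=(c_0\|\nabla u_0\|_{k+1,p})^{-1}$. Then \eqref{SN} has exactly one solution $(u,X)$ with
$u\in C([-T,0];W^{k+2,p})$, and
\begin{equation}\label{Bound}
\|\nabla u_t\|_{k+1,p}\leq c_0\|\nabla u_0\|_{k+1,p},\qquad t\in[-T,0].
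\end{equation}
\end{theorem}

\begin{proof}
Put $N:=\|\nabla u_0\|_{m,p}$. If $N=0$, then $u_0=0$, and $u=0$ is the only solution on any
interval. Let $N>0$, and for the moment let $T,U>0$ be arbitrary. We seek a fixed point of
$$
\Phi(v):=\bP\Lambda(v,0),\qquad v\in\cK_U.
$$

Let $X=X^v$ and $w=\Lambda(v,0)$. By \eqref{Flow}, \eqref{Sob} and the preservation of Lebesgue
measure,
\begin{equation}\label{Lp}
\|X_{t,s}^*a\|_p\leq ce^{cUT}\|a\|_p.
\end{equation}
The map $t\mapsto X_{t,0}^*a$ is continuous in $L^p$ when $a$ is continuous with compact
support, and hence for all $a\in L^p$ by \eqref{Lp}. By \eqref{Lambda} and \eqref{Cauchy},
$$
w_t=\mE X_{t,0}^*u_0,\qquad \curl w_t=\mE X_{t,0}^*\curl u_0.
$$
The integrands are jointly measurable, and the bounds \eqref{Lp} and \eqref{TrE} do not depend
on the path. So these are Bochner integrals in the separable spaces $L^p$ and $W^{m,p}$.
Lemma \ref{Tr} and dominated convergence give $w\in C(I;L^p)$, $\curl w\in C(I;W^{m,p})$ and
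\begin{equation}\label{Vor}
\|\curl w_t\|_{m,p}\leq2e^{cUT}N.
\end{equation}
By \eqref{BS}, it follows that $\Phi(v)\in C(I;W^{k+2,p})$ and
\begin{equation}\label{Self}
\|\nabla\Phi(v)_t\|_{m,p}\leq c_1e^{c_1UT}N.
\end{equation}

Let also $\tilde v\in\cK_U$, with flow $\tilde X$. Theorem \ref{Drift} with $f=0$ gives
$$
\Phi(v)_t-\Phi(\tilde v)_t
=\bP\int_t^0\mE\tilde X_{t,s}^*\big[(\curl w_s)(v_s-\tilde v_s)\big]\dif s.
$$
We use \eqref{Lp} for $\tilde X$, and bound $\curl w_s$ in $L^\infty$ by \eqref{Sob} and
\eqref{Vor}. After enlarging $c_1$,
\begin{equation}\label{Lip}
\|\Phi(v)_t-\Phi(\tilde v)_t\|_p\leq c_1e^{c_1UT}N\int_t^0\|v_s-\tilde v_s\|_p\dif s.
\end{equation}

Now choose $c_0:=2c_1e^{c_1}$, $U:=c_0N$ and $T:=1/U$, so that $c_1e^{c_1UT}N=U/2$. By
\eqref{Self} and \eqref{Lip}, $\Phi$ maps $\cK_U$ into itself and has Lipschitz constant at
most $1/2$ in $C(I;L^p)$. Its fixed point $u=\Phi(u)$ belongs to $C(I;W^{k+2,p})$ and satisfies
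\eqref{Bound}, and $(u,X^u)$ solves \eqref{SN}.

Finally, any two solutions in $C(I;W^{k+2,p})$ are fixed points of $\Phi$ in some $\cK_{U'}$.
They coincide by \eqref{Lip}, with $U'$ in place of $U$, and Gronwall's inequality. The flow
$X$ is determined by $u$.
\end{proof}

\begin{remark}
Passing to an equivalent Sobolev norm, such as the one in \cite{Zh}, only changes $c_1$ in
\eqref{Self} and \eqref{Lip}. So Theorem \ref{Main} holds for that norm as well.
\end{remark}

\begin{remark}
Since $\cK_U\subset\cC^1$, Theorem \ref{Rep} applies to the solution just constructed for
every $k\geq0$ and $\nu\geq0$. In the notation of its proof, $u=\bP h$. Hence
$$
\p_tu=-\nu\Delta u-\bP[(u\cdot\nabla)u]\in C([-T,0];W^{k,p}),
$$
and $u$ is a strong solution of \eqref{NS} with $f=0$.
\end{remark}

\end{document}
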